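\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On the Invariant Densities of the Random $\beta$-Transformation: Stationary Coins and Linear Response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a formula for the absolutely continuous invariant measures of the random $\beta$-transformation, in skew product form, for every non-integer $\beta>1$ and every stationary ergodic sequence of coin tosses, and we determine exactly when such a measure is unique. For independent tosses we show that the density is continuous in $\beta$, with optimal modulus $\delta\log(1/\delta)$, answering a question of Kempton. If both outcomes have positive probability then the measure is moreover an absolutely continuous function of $\beta$. Thus linear response holds for almost every $\beta$, although it fails at every non-integer Pisot number.
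\end{abstract}

\section{Introduction}
Let $\beta>1$ be a non-integer. A typical point of $I_\beta=[0,\lfloor\beta\rfloor/(\beta-1)]$ can be written in many ways as $\sum_{n\geq1}a_n\beta^{-n}$ with digits $a_n\in\{0,\dots,\lfloor\beta\rfloor\}$. Always taking the largest available digit gives the greedy map, whose invariant density was found by Parry \cite{Parry}, and always taking the smallest gives the lazy map. The random $\beta$-transformation of Dajani and Kraaikamp \cite{DK} tosses a coin to choose between the two. Dajani and de Vries \cite{DdV} proved that for independent tosses of bias $p\in(0,1)$ there is a unique absolutely continuous stationary measure $\mu_{\beta,p}$.

Kempton \cite{Kempton} found the density of this measure for $\beta<2$ and $p=\frac12$, by adapting the tower of \cite{DKS}. Suzuki \cite{Suzuki} gave a formula for all $\beta$ and $p$, Kalle and Maggioni \cite{KM} treated general independent compositions of piecewise linear maps, and Tierie \cite{Tierie} obtained the density from another natural extension. All of these formulae use independence. For dependent tosses, invariant densities exist by the general theory of Buzzi \cite{Buzzi}. The closest explicit result that we know is in \cite{Suzuki2}, which treats greedy maps with a randomly varying base, provided that the bases exceed $2$ or stay close to a fixed non-simple number.

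In this article we remove the assumption of independence altogether. For every stationary ergodic coin we show that the invariant densities are given by a tower whose levels are weighted by renewal probabilities. For Markov coins the weights can be averaged in closed form. Uniqueness turns out to be false in general, and we identify the coins for which it fails. They exist precisely when $\beta\leq\sqrt2$.

Section 2 contains the definitions and our two theorems. We build the tower in section 3 and prove the density formula in section 4. Section 5 deals with continuity in $\beta$. In section 6 we show that the random orbit of $1$ equidistributes for typical $\beta$, and in section 7 we deduce linear response.

\subsection{Dependence on the Base}
Kempton suggested that $\mu_{\beta,1/2}$ and the associated entropy should be discontinuous at certain values of $\beta$, and asked for a description of these values \cite[Question 2]{Kempton}. Suzuki \cite{Suzuki} proved that the density is analytic in $p$, and continuous in $\beta$ outside a set of algebraic numbers. We show that there are no discontinuities. This follows from the perturbation argument of Keller \cite{Keller} once one has mixing estimates which are uniform in $\beta$.

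Differentiability is a more delicate matter. For deterministic piecewise expanding maps it is expected to fail whenever the perturbation changes the orbits of the critical points, see \cite{BS}. For transversal families of unimodal maps, de Lima and Smania \cite{dLS} showed that the average of a nondegenerate observable is not Lipschitz on any set of parameters of positive measure. Linear response is known for random systems with smooth full branches \cite{BRS}, and for additive noise with a density \cite{GG}. Here the branches are not full and the noise takes only two values, so that the density has jumps and the transition probabilities are atomic. We show that this small amount of noise is nevertheless enough to make $\beta\mapsto\mu_{\beta,p}$ absolutely continuous.

\section{The Random $\beta$-transformation}
Write $m=\lfloor\beta\rfloor$, $M=M_\beta=\frac m{\beta-1}>1$ and $I=I_\beta=[0,M]$. The greedy map $T_1$ and the lazy map $T_0$ of $I$ are given by $T_i(x)=\beta x-d_i(x)$, where
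\[
d_1(x)=\min\{m,\lfloor\beta x\rfloor\},\qquad d_0(x)=m-d_1(M-x).
\]
They are exchanged by the reflection $x\mapsto M-x$, and both fix $0$ and $M$. Let $\sigma$ be the left shift on $\Omega=\{0,1\}^{\mathbb Z}$. As in \cite{Kempton} we work with the skew product
\[
R_\beta(\omega,x)=(\sigma\omega,T_{\omega_1}x).
\]
We use two-sided sequences because the density depends on past tosses. The map $K_\beta$ of \cite{DK} is defined on one-sided sequences in the same way, except that it shifts only when $x$ lies in the switch region $S=\{T_0\neq T_1\}$.

A \emph{coin} is an ergodic $\sigma$-invariant probability measure $\nu$ on $\Omega$. Absolute continuity on $\Omega\times I$ refers to the product of $\nu$ with Lebesgue measure. We call $\nu$ \emph{separating} if
\[
1\leq m\sum_{k=1}^\infty\omega_k\beta^{-k}\leq M-1\qquad\text{for $\nu$-almost every }\omega.
\]

Fix $\omega$ and put $T_{s,t}=T_{\omega_t}\circ\dots\circ T_{\omega_{s+1}}$ for $s\leq t$. A greedy toss creates a jump in the density at $1$ and a lazy toss creates one at $M-1$, and these jumps are carried along by later tosses. We therefore define
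\[
E_{s,t}=\begin{cases}[0,T_{s,t}(1)]&\omega_s=1,\\ [T_{s,t}(M-1),M]&\omega_s=0,\end{cases}
\]
and, for $s<t$,
\[
q_{s,t}=\begin{cases}\beta^{s-t}\,d_{\omega_t}(T_{s,t-1}(1))&\omega_s=1,\\ \beta^{s-t}\big(m-d_{\omega_t}(T_{s,t-1}(M-1))\big)&\omega_s=0.\end{cases}
\]
In both cases $\sum_{t>s}q_{s,t}$ is a $\beta$-expansion of $1$. So we may regard $q_{s,t}$ as the probability that a renewal at time $s$ is followed by one at time $t$. The corresponding renewal probabilities are $u_{t,t}=1$ and
\[
u_{s,t}=\sum_{k\geq1}\ \sum_{s=t_0<t_1<\dots<t_k=t}q_{t_0,t_1}\cdots q_{t_{k-1},t_k}\qquad(s<t).
\]

\begin{theorem}\label{density}
Let $\beta>1$ be a non-integer and let $\nu$ be a coin.
\begin{enumerate}
\item[(a)] If $\nu$ is not separating then, almost surely, $u_{-n,0}(\omega)$ converges exponentially fast to a limit $u(\omega)$. The map $R_\beta$ has a unique absolutely continuous invariant probability measure, and its density is
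\begin{equation}\label{formula}
\rho(\omega,x)=\sum_{n=0}^\infty\frac{u(\sigma^{-n}\omega)}{\beta^n}\,\chi_{E_{-n,0}(\omega)}(x).
\end{equation}
\item[(b)] If $\nu$ is separating then, almost surely and for $i=0,1$, the numbers $u_{-n,0}(\omega)$ converge exponentially fast to a limit $u^i(\omega)$ along those $n$ with $\omega_{-n}=i$. The absolutely continuous invariant probability measures are the convex combinations of two distinct ergodic ones, whose densities are given by \eqref{formula} with $u=u^0$ and $u=u^1$.
\item[(c)] Separating coins exist if and only if $\beta\leq\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{markov}
Let $\nu$ be a Markov measure with positive transition probabilities. Write $\E^i$ for expectation given $\omega_0=i$, and let $Q_i=\sum_{n\geq1}\E^i[q_{0,n}\chi_{\{\omega_n\neq i\}}]$. Then the projection of the invariant measure to $I$ has density proportional to
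\[
\sum_{n=0}^\infty\frac1{\beta^n}\Big(Q_0\,\E^1\chi_{[0,T_{0,n}(1)]}(x)+Q_1\,\E^0\chi_{[T_{0,n}(M-1),M]}(x)\Big).
\]
\end{cor}

For Bernoulli coins this recovers the density of \cite{Suzuki}. For the fair coin $Q_0=Q_1$ by symmetry, and we obtain the main theorem of \cite{Kempton}.

Now let $\nu$ be the Bernoulli coin giving $1$ probability $p\in[0,1]$. The projection to $I$ is then the measure $\mu_{\beta,p}$ of the introduction. We write $\rho_{\beta,p}$ for its density, extended by zero to $\mathbb R$, and $F_{\beta,p}$ for its distribution function. For continuous $\varphi:[0,1]\to\mathbb R$ let
\[
\Theta_\varphi(\beta)=\int\varphi(x/M_\beta)\,d\mu_{\beta,p}(x).
\]
Let $\Gamma_\beta$ consist of $0,1,M-1,M$ and their images under all compositions of $T_0$ and $T_1$.

\begin{theorem}\label{response}
Let $B\subset(1,\infty)$ be a compact interval containing no integer.
\begin{enumerate}
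\item[(a)] There is a constant $C$ such that, for all $\beta,\beta+\delta\in B$ and $p,p'\in[0,1]$,
\[
\|\rho_{\beta+\delta,p'}-\rho_{\beta,p}\|_1\leq C\Big(|p-p'|+|\delta|\log\frac2{|\delta|}\Big).
\]
\item[(b)] If the support of $\varphi$ is disjoint from the closure of $\Gamma_\beta/M_\beta$ then, as $\delta\to0$,
\[
\Theta_\varphi(\beta+\delta)-\Theta_\varphi(\beta)=-\frac{\Theta_\varphi(\beta)}{\beta\log\beta}\,\delta\log\frac1{|\delta|}+O\Big(|\delta|\log\log\frac1{|\delta|}\Big).
\]
\item[(c)] If $0<p<1$ then there are $c>0$ and $G:B\to[0,\infty]$ with $\int_Be^{cG}<\infty$ such that, for all $\beta<\beta'$ in $B$,
\[
\sup_t|F_{\beta',p}(t)-F_{\beta,p}(t)|\leq\int_\beta^{\beta'}G.
\]
If $\varphi$ is continuous and of bounded variation then $\Theta_\varphi$ is absolutely continuous on $B$, and its derivative is given almost everywhere by the absolutely convergent series \eqref{derivative}.
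\end{enumerate}
\end{theorem}

If $\beta$ is a Pisot number then $\Gamma_\beta$ is finite. Indeed, the images of $1$ are elements of $\mathbb Z[\beta]$ with uniformly bounded conjugates, and the images of $M-1$ are their reflections. So (b) applies to a smooth $\varphi$ with $\Theta_\varphi(\beta)>0$. This shows that the modulus in (a) is optimal and, by Jensen's inequality, that in general (c) cannot hold for every $c>0$.

\begin{cor}\label{entropy}
For $0<p<1$, the entropy of $K_\beta$ with respect to its absolutely continuous invariant measure is an absolutely continuous function of $\beta\in B$. In particular it has no discontinuities.
\end{cor}

\section{A Tower for an Arbitrary Sequence of Tosses}
From now on $\beta$ lies in $B=[\beta_-,\beta_+]\subset(m,m+1)$. The letters $C$ and $c$ denote positive constants which may change from line to line, and which depend only on $B$ unless we say otherwise. We write $|V|$ for Lebesgue measure. We write $\|f\|$ for the essential variation of $f$ on $\mathbb R$, where $f$ is extended by zero. This norm dominates $\|f\|_\infty$.

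Let $\cL_i$ and $\cL_{s,t}$ be the transfer operators of $T_i$ and $T_{s,t}$ with respect to Lebesgue measure. Put $E^1=[0,1]$ and $E^0=[M-1,M]$, so that $E_{t,t}=E^{\omega_t}$. Counting branches gives
\begin{equation}\label{step}
\begin{aligned}
\beta\cL_i\chi_{[0,y]}&=\chi_{[0,T_iy]}+d_i(y)\chi_{E^i},\\
\beta\cL_i\chi_{[y,M]}&=\chi_{[T_iy,M]}+(m-d_i(y))\chi_{E^i}
\end{aligned}
\end{equation}
almost everywhere. We think of $E_{r,t}$ as a level of a tower, of thickness $\beta^{r-t}$. At each step part of a level moves up and the rest returns to the base.

\begin{lemma}\label{tower}
Let $g_{s,t}=\cL_{s,t}\chi_{E_{s,s}}$. For every $\omega$,
\begin{equation}\label{levels}
g_{s,t}=\sum_{r=s}^tu_{s,r}\,\beta^{r-t}\chi_{E_{r,t}}.
\end{equation}
Moreover $0\leq u_{s,t}\leq1$, $\|g_{s,t}\|\leq C$, and $|u_{s,t}-u_{s',t}|\leq\|g_{s,t-1}-g_{s',t-1}\|$ for $s,s'<t$.
\end{lemma}
\begin{proof}
By \eqref{step}, $\cL_{\omega_t}$ sends $\beta^{r-t+1}\chi_{E_{r,t-1}}$ to $\beta^{r-t}\chi_{E_{r,t}}+q_{r,t}\chi_{E_{t,t}}$. Since $u_{s,t}=\sum_{r=s}^{t-1}u_{s,r}q_{r,t}$, we get \eqref{levels} by induction. Integrating gives $u_{s,t}\leq1$, and hence $\|g_{s,t}\|\leq2\beta/(\beta-1)$.

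Let $\Lambda(f)$ be the sum over $j=1,\dots,m$ of the left limits of $f$ at $j/\beta$ if $\omega_t=1$, and of the right limits at $M-j/\beta$ if $\omega_t=0$. Then $\Lambda(\chi_{[0,y]})=d_{\omega_t}(y)$ and $\Lambda(\chi_{[y,M]})=m-d_{\omega_t}(y)$. So $u_{s,t}=\Lambda(g_{s,t-1})/\beta$, which gives the last claim.
\end{proof}

Taking $y=M$ in \eqref{step} we also find that
\begin{equation}\label{const}
\cL_{0,n}\chi_I=\beta^{-n}\chi_I+m\sum_{s=1}^n\beta^{-s}g_{s,n}\leq C.
\end{equation}

\subsection{Loss of Memory}
The next three lemmas hold for every $\omega$. They rely on the fact that each discontinuity is mapped to one of the common fixed points.

\begin{lemma}\label{laps}
An interval of length less than $\beta^{-n}$ splits into at most $n+1$ intervals on which the first $n$ digits are constant. Consequently
\begin{equation}\label{LY}
\|\cL_{0,n}f\|\leq(2n+3)\beta^{-n}\|f\|+4(n+1)\|f\|_1.
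\end{equation}
\end{lemma}
\begin{proof}
Before each of the first $n$ steps every piece has length less than $1/\beta$, so it is cut into at most two. When it is cut, one of the two parts is mapped to an interval attached to $0$ or $M$, and this part is not cut again. So at most one cut occurs at each step.

Now divide $I$ into equal intervals $V$ with $\frac12\beta^{-n}\leq|V|<\beta^{-n}$. We have
\[
\|\cL_{0,n}(f\chi_V)\|\leq\beta^{-n}\big(\operatorname{var}_Vf+2(n+1)\sup\nolimits_V|f|\big)
\]
and $\sup_V|f|\leq\operatorname{var}_Vf+|V|^{-1}\int_V|f|$. Summing over $V$ gives \eqref{LY}.
\end{proof}

\begin{lemma}\label{cover}
For each $\gamma>0$ there is $n_1=n_1(\gamma,B)$ such that, if $n\geq n_1$ and $V\subset I$ is an interval with $|V|\geq\gamma$, then $T_{0,n}V$ contains $(0,1)$ or $(M-1,M)$. It contains the first if $\omega_1=\dots=\omega_n=1$ and the second if $\omega_1=\dots=\omega_n=0$.
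\end{lemma}
\begin{proof}
The image of an interval under $T_1$ consists of the image of its leftmost piece and at most $m$ intervals attached to $0$. Under $T_0$ it consists of the image of its rightmost piece and at most $m$ intervals attached to $M$. At each step we follow the first of these and set the others aside.

Let $\eta=(\beta_--1)\gamma/(2m)$. While all the intervals set aside are shorter than $\eta$, the one that we follow grows by a factor of at least $(1+\beta_-)/2$. So within a bounded time some image contains $(0,\eta)$ or $(M-\eta,M)$. To finish, note that $T_i(0,y)\supset(0,\min\{1,\beta y\})$ for both $i$, and symmetrically at $M$.
\end{proof}

Iterating \eqref{LY}, we find $n_0$ and $C_0$ such that $\|\cL_{0,n}f\|\leq\frac12\|f\|+C_0\|f\|_1$ for all $n\geq n_0$. The norm
\[
|f|_*=\max\{\|f\|_1,\ \|f\|/(4C_0)\}
\]
is equivalent to $\|f\|$, and $|\cL_{0,n}f|_*\leq|f|_*$ for $n\geq n_0$.

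\begin{lemma}\label{contract}
There are $N\geq n_0$ and numbers $\kappa_n<1$, depending only on $B$, such that $|\cL_{0,n}f|_*\leq\kappa_n|f|_*$ whenever $\int f=0$ and one of the following holds.
\begin{enumerate}
\item[(i)] $n=N$ and $\omega_1=\dots=\omega_N$.
\item[(ii)] $n=N$, and $f$ vanishes outside an interval whose image under $T_{0,N}$ does not contain both $(0,1)$ and $(M-1,M)$.
\item[(iii)] $n\geq N$, and $T_{N,n}(0,1)$ or $T_{N,n}(M-1,M)$ contains $(0,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $|f|_*=1$. As $\|\cL_{0,n}f\|\leq3C_0$, we need only bound the $L^1$ norm, and we may assume that $\|f\|_1\geq\frac12$. The positive and negative parts $f^\pm$ then have integral at least $\frac14$ and variation at most $4C_0$. So there are open intervals $V^\pm$ of length at least $\gamma$ on which $f^\pm\geq\gamma$, where $\gamma>0$ depends only on $B$.

Take $N=\max\{n_0,n_1(\gamma,B)\}$. In each of the three cases, Lemma \ref{cover} shows that $T_{0,n}V^+$ and $T_{0,n}V^-$ both contain $(0,1)$ or both contain $(M-1,M)$. On this interval $\cL_{0,n}f^\pm\geq\gamma\beta^{-n}$, and so $\|\cL_{0,n}f\|_1\leq1-2\gamma\beta_+^{-n}$.
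\end{proof}

\section{The Invariant Densities}
\begin{proof}[Proof of Theorem \ref{density}]
Put $z_t=m\sum_{k\geq1}\omega_{t+k}\beta^{-k}$, so that $z_t=\beta z_{t-1}-m\omega_t$.

(a) By symmetry we may assume that $z_0<1$ with positive probability. For such an $\omega$ let $y_0=1$ and $y_t=\beta y_{t-1}-m\omega_t$. Then $y_t=z_t+\beta^t(1-z_0)$ is positive and eventually exceeds $M$. Since $T_i(0,y)\supset(0,\min\{M,\beta y-mi\})$, it follows that $T_{0,n}(0,1)\supset(0,M)$ for some $n$. Hence some finite word of positive measure maps $(0,1)$ over $(0,M)$.

Almost surely this word occurs with positive frequency, both in the past and in the future. We select a positive frequency of occurrences separated by gaps of length at least $2N$. Lemma \ref{contract}(iii) applies to each of these, together with the preceding $N$ tosses, and the remainders of the gaps do not increase $|\cdot|_*$. Thus, with $c$ depending on $\nu$,
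\begin{equation}\label{quenched}
\|\cL_{-n,0}f\|+\|\cL_{0,n}f\|\leq C(\omega)e^{-cn}\|f\|\qquad\text{whenever }\textstyle\int f=0.
\end{equation}

For $s'<s\leq t$ we have $g_{s,t}-g_{s',t}=\cL_{s,t}(\chi_{E_{s,s}}-g_{s',s})$. So by \eqref{quenched} and Lemma \ref{tower}, both $g_{s,t}$ and $u_{s,t}$ converge exponentially fast as $s\to-\infty$. By dominated convergence in \eqref{levels}, the limit of $g_{s,0}$ is the function $\rho(\omega,\cdot)$ of \eqref{formula}. It has integral $1$ and satisfies $\cL_{\omega_1}\rho(\omega,\cdot)=\rho(\sigma\omega,\cdot)$, which is the condition for invariance.

Let $f$ be any invariant probability density. By ergodicity $\int f(\omega,x)\,dx=1$ almost surely. Functions of bounded variation are dense in $L^1$, so \eqref{quenched} gives
\[
\|f(\sigma^n\omega,\cdot)-\rho(\sigma^n\omega,\cdot)\|_1=\|\cL_{0,n}(f(\omega,\cdot)-\rho(\omega,\cdot))\|_1\to0.
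\]
The left hand side is a stationary sequence, and so $f=\rho$.

(b) Now $1\leq z_t\leq M-1$ for all $t$. Both symbols have positive frequency, since constant sequences give $z_t\in\{0,M\}$. Let $I_t^1=[0,z_t]$ and $I_t^0=[z_t,M]$, and note that $E_{t,t}\subset I_t^{\omega_t}$.

If $\omega_t=1$ then the last branch of $T_1$ sends $z_{t-1}$ to $z_t$, and the other branches have image $[0,1)\subset I^1_t$. Hence $T_{\omega_t}I^i_{t-1}\subset I^i_t$ for both $i$. By symmetry the same is true if $\omega_t=0$. Lemma \ref{contract}(ii) now gives \eqref{quenched} for functions supported on $I^i_t$ at the initial time $t$.

The argument for (a) then shows that $u^i$ exists, and that it defines the unique invariant probability density carried by $\{(\omega,x):x\in I_0^i(\omega)\}$. These two sets are invariant and partition $\Omega\times I$ up to a null set, which proves (b).

(c) A separating coin requires $M\geq2$, which forces $m=1$. Choosing $t$ with $\omega_t=0$ we get $\beta\leq\beta z_{t-1}=z_t\leq M-1$, that is $\beta^2\leq2$. Conversely, for the coin carried by the two alternating sequences, $z_t$ takes the values $1/(\beta^2-1)$ and $M-1/(\beta^2-1)$ when $m=1$. This coin is separating if $\beta\leq\sqrt2$.
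\end{proof}

\begin{proof}[Proof of Corollary \ref{markov}]
The coin has full support, so it is not separating. Let $A_i=\E[u\chi_{\{\omega_0=i\}}]$. The function $u$ depends only on $(\omega_t)_{t\leq0}$, whereas $E_{0,n}$ and $q_{0,n}$ depend only on $(\omega_t)_{t\geq0}$. By stationarity and the Markov property, the average of \eqref{formula} is $\sum_iA_i\sum_n\beta^{-n}\E^i\chi_{E_{0,n}}$.

In the same way, the renewal equation $u(\omega)=\sum_{n\geq1}u(\sigma^{-n}\omega)q_{-n,0}(\omega)$ gives $A_1=A_1(1-Q_1)+A_0Q_0$. Finally $Q_0>0$, because $\sum_nq_{0,n}=1$ when $\omega_0=0$ and $\omega_1=\omega_2=\dots=1$. So $(A_1,A_0)$ is proportional to $(Q_0,Q_1)$.
\end{proof}

For the rest of the article the coin is Bernoulli, with $p_1=p$ and $p_0=1-p$, and we drop subscripts where possible. Let $\cL=p_0\cL_0+p_1\cL_1$. The density $\rho=\rho_{\beta,p}$ is fixed by $\cL$, since \eqref{formula} is independent of $\omega_1$.

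\begin{lemma}\label{gap}
There is $\theta\in[1/\beta_-,1)$ such that, for all $\beta\in B$ and $p\in[0,1]$,
\[
\Big\|\cL^nf-\rho\int f\Big\|\leq C\theta^n\|f\|.
\]
Also $\|\rho\|\leq C$, and $\rho\geq cp^C$ on $(0,1)$.
\end{lemma}
\begin{proof}
The bound on $\|\rho\|$ is clear from \eqref{formula}. We have $\cL^N=\E\cL_{0,N}$, and one of the two constant words of length $N$ has probability at least $2^{-N}$. So by Lemma \ref{contract}(i), $\cL^N$ uniformly contracts $|\cdot|_*$ on functions of integral zero. Lastly, $\rho\geq c$ on some interval of length $c$, and we apply Lemma \ref{cover} to a word of ones.
\end{proof}

\section{Continuity in $\beta$}\label{cont}
In this section and in section \ref{lr} we rescale $I$ to $[0,1]$, keeping the same letters for all objects. With $a=1/M=(\beta-1)/m$, the maps become $T_iy=\beta y-a\,d_i(y)$ and the bases become $E^1=[0,a]$ and $E^0=[1-a,1]$. The first identity in \eqref{step} is unchanged. Primes indicate objects belonging to $\beta'=\beta+\delta$. Any $f$ of bounded variation can be written as $\int\chi_{[0,y]}\,d\xi_f(y)$, where $\xi_f$ is a signed measure on $(0,1]$ of total variation at most $\|f\|$.

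\begin{lemma}\label{bump}
The function $\beta'\cL_i'\chi_{[0,y]}-\beta\cL_i\chi_{[0,y]}$ is bounded by $C$ and vanishes outside the $C|\delta|$-neighbourhood of $\{0,a,1-a,1,T_iy\}$. Hence
\begin{equation}\label{perturb}
\|(\cL'-\cL)f\|_1\leq C|\delta|\,\|f\|.
\end{equation}
\end{lemma}
\begin{proof}
We may take $\delta$ small. If $d_i'(y)=d_i(y)$ then the claim is immediate from \eqref{step}. Otherwise $y$ is within $C|\delta|$ of a discontinuity, the two digits differ by one, and $T_iy$ and $T_i'y$ are within $C|\delta|$ of opposite ends of $E^i$. Away from these ends, the changes in the two terms of \eqref{step} cancel. Integrating against $\xi_f$ gives \eqref{perturb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{response}(a) and (b)]
Let $h=(\cL'-\cL)\rho$. Then $\int h=0$, $\|h\|\leq C$ and $\|h\|_1\leq C|\delta|$. By Lemma \ref{gap},
\begin{equation}\label{resolvent}
\rho'-\rho=\sum_{k=0}^\infty\cL'^kh,
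\end{equation}
and the $k$th term has $L^1$ norm at most $C\min\{|\delta|,\theta^k\}$. The sum is therefore $O(|\delta|\log(2/|\delta|))$, and undoing the rescaling costs a further $O(|\delta|)$. If we vary $p$ instead, then \eqref{resolvent} holds with $\|h\|\leq C|p-p'|$. This proves (a).

For (b) we allow constants to depend on $\beta$ and $\varphi$. By \eqref{formula}, $\xi_\rho$ is carried by the rescaled set $\Gamma$. So Lemma \ref{bump} gives $h=-(\delta/\beta')\rho+e$, where $e$ vanishes outside the $C|\delta|$-neighbourhood of $\Gamma$.

If $x$ is within $\varepsilon$ of $y\in\Gamma$, then $T_i'x$ is within $\beta\varepsilon+C|\delta|$ of $T_iy$ when $d'_i(x)=d_i(y)$, and of an endpoint of $E^i$ otherwise. Thus $\cL'^ke$ vanishes outside the $C|\delta|\beta^k$-neighbourhood of $\Gamma$. We can therefore choose $n=\log(1/|\delta|)/\log\beta+O(1)$ so that $\int\varphi\,\cL'^ke=0$ for all $k<n$. Since $\|\cL'^k\rho-\rho\|_1\leq Ck|\delta|$,
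\[
\sum_{k<n}\int\varphi\,\cL'^kh=-\frac{n\delta}\beta\Theta_\varphi(\beta)+O(n^2\delta^2).
\]
By \eqref{LY} we have $\|\cL'^nh\|\leq Cn|\delta|$, and so $\|\cL'^{n+j}h\|_1\leq C|\delta|\min\{1,n\theta^j\}$. The remaining terms of \eqref{resolvent} thus contribute $O(|\delta|\log n)$.
\end{proof}

The logarithm in (b) appears because the orbits of the jumps fail to equidistribute. The same mechanism is at work in the deterministic results of \cite{BS,dLS}.

\section{Equidistribution of the Random Orbit of $1$}
We return to the interval $[0,M]$. From now on $0<p<1$ is fixed, and constants may depend on $p$. Write $X_j=T_{0,j}x$ for the Markov chain started at $x$, and $P\varphi(x)=\E_x\varphi(X_1)$ for its transition operator. Let
\[
\psi_{l,\beta}^t(x)=\Pb_x(X_l\leq t)-F_\beta(t),\qquad\Delta_l(x)=\sup_t|\psi^t_{l,\beta}(x)|.
\]
All estimates will be uniform in $t$, which we suppress.

\begin{prop}\label{equi}
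For $0\leq j\leq k$ we have $\int_B\E_1\Delta_k(X_j)\,d\beta\leq Ce^{-ck}$. The same holds for the chain started at $M-1$.
\end{prop}

This is proved using three lemmas. The idea is that two independent orbits of the same point move at different speeds as $\beta$ varies, so that averaging over $\beta$ decorrelates them. This is in the spirit of the velocity averaging lemmas of kinetic theory \cite{GLPS}. When the digits are held fixed,
\begin{equation}\label{speed}
\partial_\beta X_k=\beta^kJ_k,\qquad\text{where}\quad J_k=\sum_{j=0}^{k-1}\beta^{-j-1}X_j.
\end{equation}

We first record two stability estimates. Let $D_\beta$ consist of $0$, $M$ and the discontinuities of $T_0$ and $T_1$. These points are Lipschitz functions of $\beta$. While two orbits share their digits, one step changes their distance from $e$ to at most $\beta e+C|\beta'-\beta|$. So by induction there is $C_1$ with the following property.
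\begin{itemize}
\item[($*$)] Suppose that $|x'-x|+|\beta'-\beta|\leq\varepsilon$ and that $\dist(X_j,D_\beta)>C_1\beta^j\varepsilon$ for $0\leq j\leq l$. Then $x'\in I_{\beta'}$, and with the same tosses its orbit in base $\beta'$ has the same first $l$ digits as that of $x$ and is within $C_1\beta^j\varepsilon$ of $X_j$ at each time $j\leq l$.
\end{itemize}
For $\varepsilon<1$ put
\[
\osc_\beta(x)=\Pb_x\big(\dist(X_j,D_\beta\cup\{t\})\leq C_1\beta^j\varepsilon\text{ for some }j\leq l\big)+C\sqrt\varepsilon.
\]
By ($*$), Theorem \ref{response}(a) and \eqref{const},
\begin{equation}\label{osc}
|\psi_{l,\beta'}(x')-\psi_{l,\beta}(x)|\leq\osc_\beta(x),\qquad\int_{I_\beta}\osc_\beta\leq C\beta^l\sqrt\varepsilon,
\end{equation}
the first whenever $x\in I_\beta$, $x'\in I_{\beta'}$ and $|x'-x|+|\beta'-\beta|\leq\varepsilon$.

\begin{lemma}\label{spread}
Let $J=\lim_kJ_k$, and let $\tilde J$ be computed from the same point $x$ with independent tosses. Then $\int_I\Pb_x(|J-\tilde J|\leq r)\,dx\leq Cr^c$.
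\end{lemma}
\begin{proof}
We have $J(x,\omega)=\big(x+J(T_{\omega_1}x,\sigma\omega)\big)/\beta$. Let $U=[1/\beta,1/\beta+\eta]\subset(0,1)$, where $\eta>0$ is small and depends only on $B$. For $x\in U$ we have $T_0x=\beta x\geq1$ and $T_1x\leq\beta\eta$. So, whatever the later tosses,
\[
J(T_0x,\cdot)\geq\frac1\beta,\qquad J(T_1x,\cdot)\leq\sum_{j\geq0}\beta^{-j-1}\min\{\beta^{j+1}\eta,M\}\leq\frac1{2\beta}.
\]
Thus for $x\in U$ the two choices of $\omega_1$ give values of $J$ more than $r_0=1/(3\beta_+^2)$ apart.

Let $Z_x(r)=\sup_y\Pb_x(y\leq J\leq y+r)$. We always have $Z_x(r)\leq\sum_ip_iZ_{T_ix}(\beta r)$, and if $x\in U$ and $r\leq r_0$ then the sum can be replaced by its larger term. Let $w=\max\{p_0,p_1\}$ on $U$ and $w=1$ elsewhere. Then $Z_x(r)^2\leq w(x)\sum_ip_iZ_{T_ix}(\beta r)^2$ for $r\leq r_0$, and so
\[
Z_x(r_0\beta^{-n})^2\leq\E_x\prod_{j<n}w(X_j).
\]
Keep only the factors with $j$ divisible by a large integer $L$. The integral of the right hand side is then at most $\int\mathcal M^{\lfloor n/L\rfloor}\chi_I$, where $\mathcal Mf=\cL^L(wf)$.

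By Lemma \ref{gap}, $\mathcal M$ is within $C\theta^L$ of the operator $\Pi f=\rho\int wf$ in the variation norm, and $\int w\rho\leq1-c$. Choose $k$ with $\|\Pi^k\|\leq\frac14$, and then $L$ so that $\|\mathcal M^k\|\leq\frac12$. The integral now decays exponentially in $n$. Since $\Pb_x(|J-\tilde J|\leq r)\leq Z_x(2r)$, the lemma follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{decor}
We have $\int_B\int_{I_\beta}\psi_{5l,\beta}(x)^2\,dx\,d\beta\leq Ce^{-cl}$.
\end{lemma}
\begin{proof}
We may assume that $l$ is large. Let $k=4l$ and $\psi_\beta=\psi_{l,\beta}$. Let $X_j$ and $\tilde X_j$ be the orbits of $x$ under independent sequences of tosses, with digits $a_j$ and $\tilde a_j$. Then
\[
\psi_{5l,\beta}(x)^2=\E\,\Phi(x,\beta),\qquad\Phi(x,\beta)=\psi_\beta(X_k)\psi_\beta(\tilde X_k).
\]
We cover $B$ by $O(k)$ subintervals $A$ of length at most $1/k$. It is enough to bound the integral over each set $\mathcal D=\{(x,\beta):\beta\in A,\ x\in I_\beta\}$. Let $b=\max A$, so that $cb^k\leq\beta^k\leq b^k$ on $A$, and put
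\[
r=\theta^{l/4},\qquad s_0=rb^{-k}.
\]

Fix both sequences of tosses and a large constant $C_2$. Let $\mathcal G$ be the set of $(x,\beta)\in\mathcal D$ such that
\begin{enumerate}
\item[(i)] $\beta+s_0\in A$,
\item[(ii)] $X_j$ and $\tilde X_j$ are further than $C_2r\beta^{j-k}$ from $D_\beta$ for $0\leq j\leq k$,
\item[(iii)] $|\tilde J_k-J_k|\geq r$.
\end{enumerate}
Since $|J-J_k|\leq Cr$, Lemma \ref{spread} and \eqref{const} give $\E|\mathcal D\setminus\mathcal G|\leq Cr^c$.

We now vary $\beta$ while holding $X_k$ fixed. For $(x,\beta)\in\mathcal G$ and $0\leq s\leq s_0$ let
\[
H_s(x,\beta)=(x_s,\beta+s),\qquad x_s=\sum_{j=1}^k\frac{a_j}{(\beta+s)^j}+\frac{X_k}{(\beta+s)^k}.
\]
We have $|x_s-x|\leq Cs$. By (ii) and ($*$), $H_s$ maps $\mathcal G$ into $\mathcal D$ and preserves the first $k$ digits of both orbits. It therefore preserves $X_k$, and so it is injective. Its Jacobian is $(\beta/(\beta+s))^k=1-O(ks_0)$. As $|\Phi|\leq1$, it follows that
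\begin{equation}\label{flow}
\Big|\int_{\mathcal D}\Phi-\int_{\mathcal G}\frac1{s_0}\int_0^{s_0}\Phi\circ H_s\,ds\Big|\leq|\mathcal D\setminus\mathcal G|+Cks_0.
\end{equation}

At $H_s(x,\beta)$ the second orbit ends at $X_k+g(\beta+s)$, where $g(y)=\sum_{j=1}^k(a_j-\tilde a_j)y^{k-j}$. By \eqref{speed} we have $g'(\beta)=\beta^k(\tilde J_k-J_k)$, and $|g''|\leq Ck^2b^k$ on $A$. So this endpoint is within $Ck^2b^ks_0^2\leq Cb^{-k}$ of
\[
y_s=\tilde X_k+s\beta^k(\tilde J_k-J_k).
\]
By (ii) and (iii), $y_s$ moves at constant speed across an interval $V\subset I_\beta$ with $|V|\geq cr^2$. We apply \eqref{osc} with $\varepsilon=Cb^{-k}$, for which $\int\osc_\beta\leq Cb^{-l}\leq C\theta^l$. This gives
\[
\Big|\frac1{s_0}\int_0^{s_0}\Phi(H_s(x,\beta))\,ds\Big|\leq\osc_\beta(X_k)+\frac1{|V|}\Big(\Big|\int_V\psi_\beta\Big|+\int_V\osc_\beta\Big).
\]
By Lemma \ref{gap},
\[
\Big|\int_V\psi_\beta\Big|=\Big|\int_{-\infty}^t(\cL^l\chi_V-|V|\rho)\Big|\leq C\theta^l.
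\]
So the second term is at most $C\theta^l/r^2=C\theta^{l/2}$. By \eqref{const}, the first term has integral at most $C\theta^l$. Substituting into \eqref{flow} and taking expectations completes the proof.
\end{proof}

It remains to pass from typical starting points to the point $1$. Comparisons of this kind between parameter space and phase space were made for deterministic maps in \cite{Schmeling,Schnellmann}.

\begin{lemma}\label{param}
Let $n\geq1$ and let $A=[b-\eta,b]\subset B$ with $\frac12\beta_-^{-n/2}\leq\eta\leq\beta_-^{-n/2}$. Fix $\omega$ and write $X_n(\beta)=T_{0,n}(1)$. For every Borel function $f\geq0$,
\[
\int_Af(X_n(\beta))\,d\beta\leq Cn^2\eta\int_{\mathbb R}f.
\]
\end{lemma}
\begin{proof}
Let $(a_j)$ be the expansion of $1$ generated by $\omega$ in a base $\beta\in A$. Saying that $a_j$ is the digit prescribed by $\omega_j$ amounts to the conditions
\begin{align*}
\sum_{i\geq1}a_{j+i}\beta^{-i}<1&\quad\text{if }\omega_j=1\text{ and }a_j<m,\\
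\sum_{i\geq1}(m-a_{j+i})\beta^{-i}<1&\quad\text{if }\omega_j=0\text{ and }a_j>0.
\end{align*}
These remain true when $\beta$ is increased to $b$. So $(a_j)$ is also the expansion generated by $\omega$ in base $b$ of the point $\sum a_jb^{-j}$, which lies within $C\eta$ of $1$. By Lemma \ref{laps}, at most $Cn\eta b^n$ words $a_1\cdots a_n$ occur as $\beta$ ranges over $A$.

On the set of parameters giving one such word, $X_n$ agrees with a polynomial of degree $n$, and so is at most $n$-to-one. By \eqref{speed} and $X_0=1$, the derivative of this polynomial on that set is at least $\beta^{n-1}\geq cb^n$. Each word therefore contributes at most $Cnb^{-n}\int f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
By reflection it is enough to start at $1$, and we may assume that $k$ is large. Let $l=\lfloor k/K\rfloor$ for a large constant $K\geq10$, and let $n=j+k-5l\in[k/2,2k]$. By the Markov property, $\E_1\Delta_k(X_j)\leq\E_1\Delta_{5l}(X_n)$. Since $F_\beta$ is uniformly Lipschitz and distribution functions are monotone,
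\[
\Delta_{5l}(x)^2\leq C\int_0^M|\psi^t_{5l,\beta}(x)|\,dt.
\]
So it suffices to bound $\int_B|\psi_{5l,\beta}(X_n(\beta))|\,d\beta$, uniformly in $t$ and $\omega$.

Divide $B$ into intervals $A$ as in Lemma \ref{param} and fix $\beta_0\in A$. We use \eqref{osc} with $5l$ in place of $l$ and $\varepsilon=\eta$. For all $\beta\in A$, the function $|\psi_{5l,\beta}|$ is at most $|\psi_{5l,\beta_0}|+\osc_{\beta_0}$ on $I_\beta\cap I_{\beta_0}$. The rest of $I_\beta$ lies in a fixed interval of length $C\eta$. Hence
\[
\int_A|\psi_{5l,\beta}(X_n(\beta))|\,d\beta\leq Cn^2\eta\Big(\int_{I_{\beta_0}}|\psi_{5l,\beta_0}|+\beta_+^{5l}\sqrt\eta\Big).
\]
We average over $\beta_0\in A$, sum over $A$ and apply Lemma \ref{decor}. The total is at most $Cn^2(e^{-cl}+\beta_+^{5l}\beta_-^{-n/4})$, which is exponentially small in $k$ if $K$ is large enough.
\end{proof}

\section{Linear Response}\label{lr}
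We rescale to $[0,1]$ as in section \ref{cont}, so that $\Theta_\varphi(\beta)=\int\varphi\rho$. Put $b_1=a$ and $b_0=1-a$. To a function $f$ of bounded variation we associate the signed measure
\[
\tau_f=\frac1\beta\sum_{i=0}^1p_i\int\Big[\Big(y-\frac{d_i(y)}m\Big)\delta_{T_iy}+\frac{d_i(y)}m\,\delta_{b_i}\Big]\,d\xi_f(y),
\]
where $\delta_x$ is the unit mass at $x$. Its total mass is $\beta^{-1}\int f$. We shall show that, for almost every $\beta$,
\begin{equation}\label{derivative}
\Theta_\varphi'(\beta)=\sum_{k=0}^\infty\int\big(P^k\varphi-\Theta_\varphi(\beta)\big)\,d\tau_\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{response}(c)]
Let $f_n=\cL^n1$, and let $\lambda_j$ be the sum of the laws of $X_j$ for the chains started at $a$ and at $1-a$. By \eqref{const} and \eqref{levels}, $\xi_{f_n}$ is finitely supported and
\[
|\xi_{f_n}|\leq C\delta_1+C\sum_j\beta^{-j}\lambda_j.
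\]
The coefficient $y-d_i(y)/m$ vanishes at $y=1$, and so
\begin{equation}\label{dom}
|\tau_{f_n}|\leq C\sum_{j\geq0}\beta^{-j}\lambda_j.
\end{equation}

Let $\varphi$ be continuous and of bounded variation. Telescoping gives
\begin{equation}\label{telescope}
\int\varphi\,(f_n'-f_n)=\sum_{k<n}\int(P'^k\varphi)\,(\cL'-\cL)f_{n-1-k}.
\end{equation}
So by \eqref{perturb}, $\beta\mapsto\int\varphi f_n$ is Lipschitz for each $n$.

Suppose that $\beta$ is transcendental. Then no atom of any $\lambda_j$ is a discontinuity of $T_0$ or $T_1$. Indeed, before rescaling the images of $1$ are monic integer polynomials in $\beta$, those of $M-1$ are their reflections, and the discontinuities are the points $i/\beta$ and $M-i/\beta$ for $1\leq i\leq m$. It follows that $P'^k\varphi(x')\to P^k\varphi(x)$ as $(x',\beta')\to(x,\beta)$ whenever $x$ is such an atom. The same is true for all but finitely many $x\in[0,1]$.

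If $y$ is an atom of $\xi_{f_j}$ then $d_i'(y)=d_i(y)$ for small $\delta$. In that case \eqref{step} gives
\[
(\cL_i'-\cL_i)\chi_{[0,y]}=-\frac\delta{\beta'}\cL_i\chi_{[0,y]}+\frac{\chi_{[0,T_i'y]}-\chi_{[0,T_iy]}+d_i(y)(\chi_{E'^i}-\chi_{E^i})}{\beta'}.
\]
Here $T_i'y-T_iy=\delta(y-d_i(y)/m)$, and $E^i$ grows by $\delta/m$ at its endpoint $b_i$. We divide \eqref{telescope} by $\delta$ and let $\delta\to0$. Since each $\tau_{f_j}$ has mass $1/\beta$, the result can be written as
\begin{equation}\label{finite}
\frac d{d\beta}\int\varphi f_n=\sum_{k<n}\int\big(P^k\varphi-\Theta_\varphi(\beta)\big)\,d\tau_{f_{n-1-k}}-\frac n\beta\int\varphi\,(f_n-\rho).
\end{equation}

The last term is $O(n\theta^n\|\varphi\|_\infty)$. Integration by parts gives $|P^k\varphi-\Theta_\varphi(\beta)|\leq\operatorname{var}_{[0,1]}(\varphi)\Delta_k$. So by \eqref{dom} the $k$th term of the sum is at most $C\operatorname{var}_{[0,1]}(\varphi)G_k(\beta)$, where
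\[
G_k(\beta)=\sum_{j\geq0}\beta^{-j}\int\Delta_k\,d\lambda_j.
\]
Clearly $G_k\leq C$. Using Proposition \ref{equi} for $j\leq k$, and $\Delta_k\leq1$ for $j>k$, we get $\int_BG_k\leq Ce^{-ck}$.

As $n\to\infty$ we have $\|f_n-\rho\|\to0$, and so $\tau_{f_n}\to\tau_\rho$ in total variation. We integrate \eqref{finite} over an interval of parameters and apply dominated convergence. This shows that $\Theta_\varphi$ is an indefinite integral of the series \eqref{derivative}, whose terms have absolute sum at most $C\operatorname{var}_{[0,1]}(\varphi)\sum_kG_k$.

Approximating $\chi_{[0,t]}$ by monotone continuous functions gives the bound on the rescaled distribution functions. The $F_\beta$ are uniformly Lipschitz, so undoing the rescaling only adds a constant, and we may take $G=C+C\sum_kG_k$. Finally, for a suitable $C'$,
\[
|\{G>C'(n+1)\}|\leq\Big|\Big\{\sum_{k\geq n}G_k>1\Big\}\Big|\leq Ce^{-cn},
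\]
and so $G$ is exponentially integrable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entropy}]
By \cite{DdV}, the product of the one-sided Bernoulli measure with $\mu_{\beta,p}$ is invariant and ergodic for $K_\beta$, and $\rho$ is bounded below on $I$. Consider the finite partition which records the digit, whether $x\in S$, and if so the toss $\omega_1$. Almost every orbit visits $S$ infinitely often, so this partition is a one-sided generator. On each of its atoms $K_\beta$ is injective, with Jacobian $\beta\,p_{\omega_1}^{-\chi_S(x)}\rho(T_{\omega_1}x)/\rho(x)$. By Rokhlin's formula the entropy is the integral of the logarithm of this Jacobian, namely
\[
\log\beta-(p_0\log p_0+p_1\log p_1)\,\mu_{\beta,p}(S).
\]
The set $S$ consists of $m$ disjoint intervals whose endpoints are smooth in $\beta$. As the $F_\beta$ are uniformly Lipschitz, Theorem \ref{response}(c) shows that $\mu_{\beta,p}(S)$ is absolutely continuous in $\beta$.
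\end{proof}

\section{Further Questions and Comments}
Kempton also asked whether the discontinuities of $\beta\mapsto\mu_{\beta,1/2}$ are related to Bernoulli convolutions \cite[Question 4]{Kempton}. There are none, but the points of non-differentiability may play this role. They form a null set containing the non-integer Pisot numbers, which are the classical parameters with singular Bernoulli convolutions. They also include every base in which $1$ has a unique expansion, since $\Gamma_\beta$ then misses the interior of $S$. We have not determined this set exactly.

\medskip
\noindent{\bf Question 1:} Let $0<p<1$ and let $\varphi$ be smooth. Is $\Theta_\varphi$ differentiable at every algebraic $\beta$ for which $\Gamma_\beta$ is dense? What happens at Salem numbers?
\medskip

Theorem \ref{density} concerns $R_\beta$. For independent tosses it makes no difference whether unused tosses are discarded, so the theorem also describes $K_\beta$. For dependent tosses the two maps give different processes.

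\medskip
\noindent{\bf Question 2:} Which coins give a unique absolutely continuous invariant measure for $K_\beta$, and is there an analogue of \eqref{formula}?
\medskip

Finally, it is Lemma \ref{spread} that distinguishes our system from a deterministic one, and it requires only that the tosses have a certain amount of randomness.

\medskip
\noindent{\bf Question 3:} Does the absolute continuity in Theorem \ref{response}(c) persist for every coin of full support and positive entropy?

\begin{thebibliography}{99}
\bibitem{BRS} W.~Bahsoun, M.~Ruziboev and B.~Saussol. Linear response for random dynamical systems. {\em Adv. Math.}, 364:107011, 2020.

\bibitem{BS} V.~Baladi and D.~Smania. Linear response formula for piecewise expanding unimodal maps. {\em Nonlinearity}, 21:677--711, 2008.

\bibitem{Buzzi} J.~Buzzi. Absolutely continuous S.R.B. measures for random Lasota--Yorke maps. {\em Trans. Amer. Math. Soc.}, 352:3289--3303, 2000.

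\bibitem{DK} K.~Dajani and C.~Kraaikamp. Random $\beta$-expansions. {\em Ergodic Theory Dynam. Systems}, 23:461--479, 2003.

\bibitem{DKS} K.~Dajani, C.~Kraaikamp and B.~Solomyak. The natural extension of the $\beta$-transformation. {\em Acta Math. Hungar.}, 73:97--109, 1996.

\bibitem{DdV} K.~Dajani and M.~de~Vries. Invariant densities for random $\beta$-expansions. {\em J. Eur. Math. Soc.}, 9:157--176, 2007.

\bibitem{GG} S.~Galatolo and P.~Giulietti. A linear response for dynamical systems with additive noise. {\em Nonlinearity}, 32:2269--2301, 2019.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis. Regularity of the moments of the solution of a transport equation. {\em J. Funct. Anal.}, 76:110--125, 1988.

\bibitem{KM} C.~Kalle and M.~Maggioni. Invariant densities for random systems of the interval. {\em Ergodic Theory Dynam. Systems}, 42:141--179, 2022.

\bibitem{Keller} G.~Keller. Stochastic stability in some chaotic dynamical systems. {\em Monatsh. Math.}, 94:313--333, 1982.

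\bibitem{Kempton} T.~Kempton. On the invariant density of the random $\beta$-transformation. {\em Acta Math. Hungar.}, 142:403--419, 2014. arXiv:1303.1081.

\bibitem{dLS} A.~de~Lima and D.~Smania. Central limit theorem for the modulus of continuity of averages of observables on transversal families of piecewise expanding unimodal maps. arXiv:1503.01423.

\bibitem{Parry} W.~Parry. On the $\beta$-expansions of real numbers. {\em Acta Math. Acad. Sci. Hungar.}, 11:401--416, 1960.

\bibitem{Schmeling} J.~Schmeling. Symbolic dynamics for $\beta$-shifts and self-normal numbers. {\em Ergodic Theory Dynam. Systems}, 17:675--694, 1997.

\bibitem{Schnellmann} D.~Schnellmann. Typical points for one-parameter families of piecewise expanding maps of the interval. {\em Discrete Contin. Dyn. Syst.}, 31:877--911, 2011.

\bibitem{Suzuki} S.~Suzuki. Invariant density functions of random $\beta$-transformations. {\em Ergodic Theory Dynam. Systems}, 39:1099--1120, 2019.

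\bibitem{Suzuki2} S.~Suzuki. Absolutely continuous invariant measures for random dynamical systems of beta-transformations. arXiv:2303.17521.

\bibitem{Tierie} Y.~Tierie. The natural extension of the random beta-transformation. Preprint.
\end{thebibliography}

\end{document}
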